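\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\diag}{\Delta}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[$P$-Paracompactness Off the Diagonal]{$P$-Paracompactness Off the Diagonal: \\ A Short Proof of Metrizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is \emph{$(\omega_1,\omega)$-paracompact} if each open cover has an open refinement in which any uncountably many members include an infinite locally finite family. Feng, Gartside and Morgan proved that a pseudocompact space $X$ is metrizable when $X^2\setminus\diag$ is $(\omega_1,\omega)$-paracompact, in particular when it is $P$-paracompact for a directed set $P$ of calibre $(\omega_1,\omega)$. We give a short, self-contained proof. The key point is that if uncountably many members of such a refinement met one vertical line, then some sequence in $X$ would have two limits.
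\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a space (every space below is Tychonoff) and let $\diag$ be the diagonal of $X^2$. Given a directed set $P$, a family of subsets of a space is \emph{$P$-locally finite} if it is the union of locally finite families $\U_p$, for $p$ in $P$, which increase with $p$. A family is \emph{$(\omega_1,\omega)$-locally finite} if each of its uncountable subfamilies has an infinite locally finite subfamily. A space is \emph{$P$-paracompact}, or \emph{$(\omega_1,\omega)$-paracompact}, if each of its open covers has an open refinement of the corresponding kind.

Gruenhage \cite{Gru84} proved that paracompactness of $X^2\setminus\diag$ forces a compact space $X$ to be metrizable. Gruenhage and Pelant \cite{GP} obtained a $G_\delta$-diagonal from the same hypothesis when $X$ is a $\Sigma$-space, and Kombarov \cite{Kom} and Yajima \cite{Yaj} gave versions for paracompact $\Sigma$-spaces in terms of rectangular covers. Feng, Gartside and Morgan \cite{FGM} extended Gruenhage's theorem in another direction: it is enough that $X$ be pseudocompact and $X^2\setminus\diag$ be $(\omega_1,\omega)$-paracompact.

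Their proof, which builds on Gruenhage's and is the only one known to us, has four stages. First, $X$ is shown to be compact. Second, local compactness and chains of overlapping open sets are used to partition $X^2\setminus\diag$ into open $\sigma$-compact pieces. Third, if $X$ is not metrizable, this partition and Mi\v{s}\v{c}enko's metrization theorem \cite{Mis} yield a copy in $X$ of $A(\kappa)$, the one-point compactification of an uncountable discrete space. Fourth, $A(\kappa)^2\setminus\diag$ is shown not to be $(\omega_1,\omega)$-paracompact. The last two stages could be replaced by an appeal to \cite{Gru84} or \cite{GP}, but that only moves the work into the cited theorem.

Here we prove the full result (Theorem~\ref{main}) directly. We show, by the pigeonhole principle and uniqueness of limits, that each vertical line $\{x\}\times X$ meets only countably many members of an $(\omega_1,\omega)$-locally finite open family in $X^2\setminus\diag$ (Lemma~\ref{lines}). This needs only pseudocompactness. It makes $X$ compact at once, and a routine recursion then gives a countable base. The partition, the embedding of $A(\kappa)$ and the analysis of $A(\kappa)^2\setminus\diag$ all disappear, and Mi\v{s}\v{c}enko's theorem is no longer assumed. Only textbook facts are quoted, so Gruenhage's theorem is reproved along the way.

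Several ingredients are borrowed. Passing from a cover of $X^2\setminus\diag$ to a point-separating cover of $X$ is Gruenhage's idea, and deducing compactness from a single line follows \cite{FGM}. The recursion is the standard proof of Mi\v{s}\v{c}enko's theorem, usually credited to M.~E.~Rudin (see \cite{CM} and \cite[Section~7]{GruH}). To the best of our recollection, the device of trading a point for a countable set which accumulates at it also occurs in the work on rectangular covers cited above. Our contribution is the two-limits argument for Lemma~\ref{lines} and the shortcut it provides.

\section{Preliminaries}

\subsection{Directed Sets}

A directed set is of \emph{calibre $(\omega_1,\omega)$} if among any uncountably many of its elements there are infinitely many with a common upper bound. The next observation is from \cite{FGM}.

\begin{lemma}\label{calibre}
If $P$ has calibre $(\omega_1,\omega)$, then every $P$-locally finite family $\U=\bigcup_p \U_p$ is $(\omega_1,\omega)$-locally finite.
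\end{lemma}

\begin{proof}
For each $U$ in a given uncountable subfamily, choose $p(U)$ with $U\in\U_{p(U)}$. Either some value $p(U)$ occurs infinitely often, or uncountably many values occur, and then infinitely many of them have a common upper bound. In both cases infinitely many of the given sets lie in a single $\U_p$.
\end{proof}

\subsection{Topology}

We use the following standard facts (see \cite{Eng}). In a pseudocompact space every locally finite family of open sets is finite. A pseudocompact Lindel\"{o}f space is compact. Second countable spaces are metrizable, and metrizable spaces are paracompact.

Write $\pi:X^2\to X$ for the projection to the first coordinate. An open subset $U$ of $X^2\setminus\diag$ is open in $X^2$, so $\pi U$ is open in $X$. For a family $\U$ of such sets and a subset $A$ of $X$, put
\[
\U(A)=\{U\in\U : \pi U\cap A\ne\emptyset\}.
\]
Since the sets $\pi U$ are open, $\U(\cl{A})=\U(A)$. We write $\U(x)$ for $\U(\{x\})$, the family of those members of $\U$ which meet the line $\{x\}\times X$.

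\section{Main Results}

\subsection{Vertical Lines}

We first note that local finiteness off the diagonal produces convergent sequences.

\begin{lemma}\label{converge}
Let $X$ be pseudocompact, and let $U_0,U_1,\ldots$ be distinct open sets forming a locally finite family in $X^2\setminus\diag$. If $(x,y_n)\in U_n$ for every $n$, then $y_n\to x$.
\end{lemma}

\begin{proof}
Take a closed neighborhood $N$ of $x$, and consider the open sets $W_n=\{y\in X\setminus N : (x,y)\in U_n\}$. Every point $y$ of $X$ has a neighborhood meeting $W_n$ for only finitely many $n$: for $y=x$ use $N$, and for $y\ne x$ use local finiteness of the $U_n$ at $(x,y)$. By pseudocompactness, $W_n$ is empty for all but finitely many $n$. Whenever $W_n$ is empty we have $y_n\in N$.
\end{proof}

\begin{lemma}\label{lines}
Let $X$ be pseudocompact, and let $\U$ be an $(\omega_1,\omega)$-locally finite family of open sets in $X^2\setminus\diag$. Then $\U(x)$ is countable for every $x$ in $X$. Hence $\U(A)$ is countable for every countable $A\subseteq X$.
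\end{lemma}

\begin{proof}
Suppose $\U(x)$ is uncountable. For each $U$ in $\U(x)$ pick $y_U$ with $(x,y_U)\in U$, and note that $y_U\ne x$. As $\U(x)$ has an infinite locally finite subfamily, Lemma~\ref{converge} gives a sequence $(z_n)_n$ in $X\setminus\{x\}$ converging to $x$.

Each $U$ in $\U(x)$ is open, so it contains $(z_n,y_U)$ for some $n$. Hence there is one term $z$ of the sequence such that uncountably many $U$ in $\U(x)$ contain both $(x,y_U)$ and $(z,y_U)$. Among these choose distinct $U_0,U_1,\ldots$ forming a locally finite family. By Lemma~\ref{converge}, the sequence $(y_{U_k})_k$ converges both to $x$ and to $z$. This is impossible, since $z\ne x$.
\end{proof}

\subsection{Metrizability}

\begin{theorem}[Feng, Gartside and Morgan, \cite{FGM}]\label{main}
Let $X$ be a pseudocompact space. These conditions are equivalent:

(i) $X$ is metrizable;

(ii) $X^2\setminus\diag$ is $(\omega_1,\omega)$-paracompact;

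(iii) there is a directed set $P$ of calibre $(\omega_1,\omega)$ for which $X^2\setminus\diag$ is $P$-paracompact.
\end{theorem}

\begin{proof}
If (i) holds then $X^2\setminus\diag$ is paracompact, so (iii) holds with $P$ a single point. Lemma~\ref{calibre} gives (iii) $\Rightarrow$ (ii). Now assume (ii), with $X$ nonempty.

\smallskip
\emph{$X$ is compact.} Given an open cover $\G$ of $X$, let $\mathcal{V}$ be an $(\omega_1,\omega)$-locally finite open refinement of $\{(X\times G)\setminus\diag : G\in\G\}$, and fix $x$ in $X$. By Lemma~\ref{lines} the family $\mathcal{V}(x)$ is countable. It covers $\{x\}\times(X\setminus\{x\})$, so countably many members of $\G$ cover $X\setminus\{x\}$. Thus $X$ is Lindel\"{o}f and, being pseudocompact, is compact.

\smallskip
\emph{A base for $X$.} The rectangles $G\times H$, with $G$ and $H$ disjoint open subsets of $X$, cover $X^2\setminus\diag$. Let $\U$ be an $(\omega_1,\omega)$-locally finite refinement of this cover by nonempty open sets. For finite $\F\subseteq\U$ define the open set $B(\F)=X\setminus\bigcup_{U\in\F}\cl{\pi U}$. We claim that, whenever $K$ is closed in $X$ and $y\notin K$,
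\begin{equation*}\label{star}
y\in B(\F)\subseteq X\setminus K \quad\text{for some finite } \F\subseteq\U(K). \tag{$\star$}
\end{equation*}
Indeed, cover the compact set $K\times\{y\}$ by a finite $\F\subseteq\U$ all of whose members meet it. Then $\F\subseteq\U(K)$, and $B(\F)$ misses $K$. Each $U$ in $\F$ lies in one of the rectangles $G\times H$, and then $H$ is a neighborhood of $y$ missing $\pi U$. So $y\in B(\F)$. This proves (\ref{star}), and in particular the sets $B(\F)$ form a base for $X$.

\smallskip
\emph{The base is countable.} Start with $D_0=\emptyset$. Obtain $D_{n+1}$ by adding to $D_n$ one point from each nonempty $B(\F)$, where $\F$ ranges over the finite subsets of $\U(D_n)$. By Lemma~\ref{lines} and induction every $D_n$ is countable. So $D=\bigcup_n D_n$ is countable, and it meets every nonempty $B(\F)$ with $\F$ a finite subset of $\bigcup_n\U(D_n)=\U(D)=\U(\cl{D})$. By (\ref{star}), applied with $K=\cl{D}$, no point $y$ lies outside $\cl{D}$. Therefore $\U=\U(X)=\U(D)$, which is countable by Lemma~\ref{lines}. Hence $X$ has a countable base, and is metrizable.
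\end{proof}

For completeness we recall from \cite{FGM} why the restriction on $P$ in (iii) cannot be relaxed. The argument is theirs.

\begin{theorem}[\cite{FGM}]
If a directed set $P$ fails to have calibre $(\omega_1,\omega)$, then $X^2\setminus\diag$ is $P$-paracompact for the compact non-metrizable space $X=A(\omega_1)$.
\end{theorem}

\begin{proof}
Choose $S\subseteq P$ of size $\omega_1$ whose bounded subsets are all finite, and list a base for $X^2\setminus\diag$ as $\{B_s : s\in S\}$. Given an open cover of $X^2\setminus\diag$, let $\U_p$ consist of those $B_s$, with $s\le p$, which lie in a member of the cover. The families $\U_p$ are finite and increase with $p$, and their union is an open refinement of the cover.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CM} H.~H. Corson and E. Michael, \emph{Metrizability of certain countable unions}, Illinois J. Math. 8 (1964), 351--360.

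\bibitem{Eng} R. Engelking, \emph{General Topology}, revised and completed edition, Heldermann, Berlin, 1989.

\bibitem{FGM} Z. Feng, P. Gartside and J. Morgan, \emph{$P$-paracompact and $P$-metrizable spaces}, arXiv:1501.01949 (2015).

\bibitem{Gru84} G. Gruenhage, \emph{Covering properties on $X^2\setminus\Delta$, $W$-sets, and compact subsets of $\Sigma$-products}, Topology Appl. 17 (1984), 287--304.

\bibitem{GruH} G. Gruenhage, \emph{Generalized metric spaces}, in: Handbook of Set-Theoretic Topology (K. Kunen and J.~E. Vaughan, eds.), North-Holland, Amsterdam, 1984, 423--501.

\bibitem{GP} G. Gruenhage and J. Pelant, \emph{Analytic spaces and paracompactness of $X^2\setminus\Delta$}, Topology Appl. 28 (1988), 11--15.

\bibitem{Kom} A.~P. Kombarov, \emph{On rectangular covers of $X^2\setminus\Delta$}, Comment. Math. Univ. Carolin. 30 (1989), 81--83.

\bibitem{Mis} A.~S. Mi\v{s}\v{c}enko, \emph{Spaces with a point-countable base} (Russian), Dokl. Akad. Nauk SSSR 144 (1962), 985--988.

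\bibitem{Yaj} Y. Yajima, \emph{Rectangular covers of products missing diagonals}, Comment. Math. Univ. Carolin. 35 (1994), 147--153.

\end{thebibliography}

\end{document}
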